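\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\esssup}{\operatorname{esssup}}

\journal{\quad}

\begin{document}

\begin{frontmatter}

\title{A short proof of the support theorem for \\ fixed points of the multivariate smoothing transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a random vector in $\R_+^d$ having the law of $\sum_{i=1}^N A_iZ_i$, where the $A_i$ are random nonnegative matrices and the $Z_i$ are independent copies of $Z$, independent of $(N,A_1,A_2,\dots)$. Mei and Liu described the support of $Z$ through the Perron--Frobenius eigenvectors of products of the $A_i$. We give a short proof of their theorem, which quotes only the theorems of Perron--Frobenius and Carath\'eodory. The proof also determines the support of an integrable solution exactly, whatever the dependence between the $A_i$.
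\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

\subsection{Background and objective}

Fix $d\ge1$. Let $N$ be a random integer and let $A_1,A_2,\dots$ be random $d\times d$ matrices with nonnegative entries. The law of a random vector $Z$ in $\R_+^d$ is a fixed point of the associated smoothing transform when
\begin{equation}\label{eq:fix}
Z\overset{\mathcal L}{=}\sum_{i=1}^N A_iZ_i ,
\end{equation}
the $Z_i$ being copies of $Z$, independent of each other and of $(N,A_1,A_2,\dots)$.

For $d=1$, the existence of solutions was studied by Kahane and Peyri\`ere \cite{KP} and by Durrett and Liggett \cite{DL}; for their support, see Biggins and Grey \cite{BG} and Liu \cite{Liu}. For nonnegative matrices, existence and uniqueness are treated by Buraczewski, Damek, Guivarc'h and Mentemeier \cite{BDGM} and by Mentemeier \cite{Men}. The description of the support is the main theorem of Mei and Liu \cite{ML}, and theirs is the only earlier proof that we know of.

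Our objective is a simpler proof of this theorem and of its two variants in \cite{ML}. There are three things to show.
\begin{enumerate}
\item[(a)] The support contains a ray. In \cite[Lemmas 3.2, 3.3 and 3.5]{ML}, this is done by constructing an auxiliary pair of matrices with a prescribed range for a spectral radius, expanding real numbers in a non-integer base, and estimating the errors in a projective metric. We simply move along the ray in small steps (Lemma~\ref{lem:ray}).
\item[(b)] The support contains sums of rays. In \cite{ML}, matrix products are sorted by the set of their factors and the growth rates of the classes are compared. We observe that the union of all rays in the support inherits the stability of the support. For i.i.d.\ matrices, one application of \eqref{eq:fix} then suffices.
\item[(c)] The support is not too large. In \cite{ML}, this rests on the eigenmeasure of a transfer operator and on the representation of $Z$ as a martingale limit, both quoted from \cite{BDGM}. We replace them by one comparison of expectations (Lemma~\ref{lem:min}). It applies to cones that are not convex, and so gives the support exactly.
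\end{enumerate}

Several ingredients are borrowed. The stability of the support (Lemma~\ref{lem:stable}) is the usual starting point, and the invariance behind Lemma~\ref{lem:H} is \cite[Lemma 4.2]{BDGM}; we include the proofs. In (a), we take from the proof of \cite[Lemma 3.2]{ML} the idea of making many terms comparable by powers of a contracting matrix, aligning them by a power of a positive matrix, and adding them up to a threshold. Our observation is that, when these terms are small, their partial sums already fill the ray. The argument in (c) is in the spirit of the classical proof of uniqueness of the Perron--Frobenius eigenvector, where one subtracts from one vector as much as possible of another.

\subsection{Statements of the main results}

\subsubsection{Notation and conditions}

We use the norm $|x|=\sum_i|x_i|$, which is additive on $\R_+^d$. The operator norm and spectral radius of a matrix $a$ are $\|a\|$ and $r(a)$. Inequalities between vectors or matrices are entrywise, and $a>0$ (``$a$ is positive'') means that every entry is strictly positive. The conditions below are numbered as in \cite{ML}.

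\begin{condition}\label{c1}
We have $N\ge1$ a.s., $1<\E[N]<\infty$, and $A_i\neq0$ if and only if $i\le N$.
\end{condition}

Define a probability measure $\mu$ by $\int f\,d\mu=\E[\sum_{i=1}^Nf(A_i)]/\E[N]$. Let $\Gamma$ be the set of products of one or more elements of $\supp(\mu)$. (Adding the empty product, as in \cite{ML}, changes neither the next condition nor the set $\Lambda$ below.)

\begin{condition}\label{c2}
No element of $\Gamma$ has a zero row or a zero column, and some element of $\Gamma$ is positive.
\end{condition}

We call $(a_1,\dots,a_n)$, or $(a_1,\dots,a_n,0,0,\dots)$, a \emph{realization} if $\PP[N=n]>0$ and $(a_1,\dots,a_n)$ is in the support of the law of $(A_1,\dots,A_n)$ given $N=n$. As in the proofs of \cite{ML}, a realization thus has finitely many nonzero terms. Almost surely, $(A_1,\dots,A_N)$ is a realization.

Let $\mathbb U$ be the set of finite words over $\mathbb N^*=\{1,2,\dots\}$. The length of a word $u$ is $|u|$, and its prefix of length $k$ is $u|k$. A \emph{cover set of finite level} is a set $U\subset\mathbb U$ of words of bounded length which contains exactly one prefix of each infinite word. Its level is the largest of these lengths. Given a realization $(a_{u1},a_{u2},\dots)$ for each $u\in\mathbb U$, put
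\[
g_u=a_{u|1}\cdots a_{u||u|}\quad(g_\emptyset=\mathrm{Id}),\qquad g_V=\sum_{u\in V}g_u\quad(V\subset U).
\]
Only finitely many of the $g_u$, $u\in U$, are nonzero.

\begin{condition}\label{c3}
There are positive matrices $l_1,l_2$ with $r(l_1)<1<r(l_2)$, each of the form $g_U$ for some cover set $U$ of finite level and some family of realizations.
\end{condition}

Let $M_1,M_2,\dots$ be i.i.d.\ with law $\mu$. For $s$ in $I_\mu=\{s\ge0:\E\|M_1\|^s<\infty\}$, set $m(s)=\E[N]\lim_n(\E\|M_1\cdots M_n\|^s)^{1/n}$.

\begin{condition}\label{c4}
Some $\alpha\in(0,1]$ in the interior of $I_\mu$ satisfies $m(\alpha)=1$ and $m'(\alpha)<0$.
\end{condition}

\begin{condition}\label{c5}
The conditional law of $(A_1,\dots,A_N)$ given $N$ is $\mu^{\otimes N}$.
\end{condition}

\subsubsection{The support}

For $g>0$, let $v(g)$ be the positive right eigenvector of $g$ of norm one. Let $\Lambda$ be the closure of $\{v(g):g\in\Gamma,\ g>0\}$, and set
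\[
H_n=\Big\{\sum_{i=1}^ns_iv_i:\ s_i\ge0,\ v_i\in\Lambda\Big\},\qquad
D=\bigcup_{1\le n\le\esssup(N)}H_n,\qquad H=\bigcup_{n\ge1}H_n .
\]
Throughout the paper, $Z$ is a solution of \eqref{eq:fix} with $\PP[Z=0]=0$. The main theorem is the following.

\begin{theorem}[The i.i.d.\ case]\label{thm:iid}
Assume Conditions \ref{c1}, \ref{c2}, \ref{c3}, \ref{c5} and $\E|Z|<\infty$. Then
\[
D\subset\supp(Z)\subset H=H_d .
\]
In particular, $\supp(Z)=H=H_d$ if $\esssup(N)\ge d$.
\end{theorem}

This is \cite[Theorem 1.1]{ML}. Condition~\ref{c4} with $\alpha=1$ is also assumed there, but we shall not use it.

To state the result for dependent matrices, call a nonempty closed set $C\subset\R_+^d$ \emph{stable} if
\[
a_1C+\dots+a_nC\subset C\qquad\text{for every realization }(a_1,\dots,a_n).
\]
By a \emph{cone} we mean a set $C\subset\R_+^d$ which contains a nonzero vector and satisfies $tC\subset C$ for all $t\ge0$. It need not be convex.

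\begin{theorem}[The general case]\label{thm:gen}
Assume Conditions \ref{c1}, \ref{c2}, \ref{c3}.
\begin{enumerate}
\item For every cover set $U$ of finite level and every family of realizations,
\begin{equation}\label{eq:rays}
\sum_{V\subset U,\ g_V>0}\R_+v(g_V)\subset\supp(Z).
\end{equation}
\item If $\E|Z|<\infty$, then $\supp(Z)$ is the smallest stable cone, and $\supp(Z)\subset H=H_d$.
\end{enumerate}
\end{theorem}

The two inclusions are \cite[Theorem 1.2]{ML}. The exact description in Part~2 appears to be new. The same proof yields \cite[Theorem 1.3]{ML}, without its logarithmic moment condition and without the tail asymptotics of \cite{Men}.

\begin{theorem}[The case $\alpha<1$]\label{thm:alpha}
Assume Conditions \ref{c1}, \ref{c2}, and Condition~\ref{c4} with $\alpha<1$. Then \eqref{eq:rays} holds for every cover set $U$ of finite level and every family of realizations.
\end{theorem}

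\subsection{An example}

\begin{example}[A support which is not convex]
Let $d=3$, $N=2$, and let $v_1,v_2,v_3$ be linearly independent positive vectors of norm one. Let $A_1,A_2$ be independent and uniform on the six matrices $t\,v_j(1,1,1)$, where $t\in\{\frac14,\frac34\}$ and $j\in\{1,2,3\}$. Then $m(s)=(\frac14)^s+(\frac34)^s$, and Conditions \ref{c1}--\ref{c5} hold with $\alpha=1$, $l_1=\frac12v_1(1,1,1)$ and $l_2=3l_1$. Here $\Lambda=\{v_1,v_2,v_3\}$ and $A_1Z_1+A_2Z_2\in H_2=D$. By Theorem~\ref{thm:iid}, the support of an integrable solution is $H_2$, the boundary of the convex cone $H$.
\end{example}

\subsection{The structure of the paper}

Section~\ref{sec:stable} collects elementary facts on stable sets. Section~\ref{sec:proofs} contains the two main lemmas, followed by the proofs of the theorems.

\section{Stable sets and stable cones}\label{sec:stable}

From now on, Conditions \ref{c1} and \ref{c2} are in force, and $S=\supp(Z)$.

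We use the Perron--Frobenius theorem in the following form \cite[Section 8.2]{HJ}: if $g>0$, then $r(g)>0$, and there is a vector $w>0$ such that $g^Tw=r(g)w$ and $r(g)^{-k}g^k\to v(g)w^T$. Consequently,
\begin{equation}\label{eq:PF}
\frac{g^kx}{|g^kx|}\to v(g)\quad\text{as }k\to\infty,\text{ uniformly in }x\in\R_+^d\setminus\{0\}.
\end{equation}
In particular,
\begin{equation}\label{eq:eig}
\text{if $C$ is a closed cone, $g>0$ and $gC\subset C$, then $v(g)\in C$.}
\end{equation}

\begin{lemma}\label{lem:stable}
The set $S$ is stable. Every stable set $C$ satisfies
\begin{equation}\label{eq:cover}
\sum_{u\in U}g_uC\subset C
\end{equation}
for all cover sets $U$ of finite level and all families of realizations. If moreover $0\in C$, then $gC\subset C$ for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
Let $(a_1,\dots,a_n)$ be a realization and $z_1,\dots,z_n\in S$. By independence, the event
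\[
\{N=n,\ \|A_i-a_i\|<\varepsilon\text{ and }|Z_i-z_i|<\varepsilon\text{ for all }i\le n\}
\]
has positive probability for each $\varepsilon>0$. So $\sum_ia_iz_i\in S$ by \eqref{eq:fix}.

The inclusion \eqref{eq:cover} is trivial for $U=\{\emptyset\}$. Otherwise each $\{u:iu\in U\}$ is a cover set of smaller level, and \eqref{eq:cover} follows by induction, grouping the words of $U$ by their first letter.

If $0\in C$, then $a_iC\subset C$ for each term $a_i$ of a realization $(a_1,\dots,a_n)$. An open set has positive $\mu$-measure exactly when it contains such a term, so these terms form a dense subset of $\supp(\mu)$. Since $C$ is closed, $aC\subset C$ for all $a\in\supp(\mu)$, hence for all $a\in\Gamma$.
\end{proof}

\begin{lemma}\label{lem:H}
We have $H=H_d$, and this set is a stable cone.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem \cite[Section 17]{Roc}, a nonnegative combination of vectors of $\R^d$ is a nonnegative combination of at most $d$ of them. So $H=H_d$. This set is closed, because $\Lambda$ is compact and $|\sum_is_iv_i|=\sum_is_i$ for $s_i\ge0$, $v_i\in\Lambda$.

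As $H$ is a closed convex cone, it remains to check that $av(g)\in H$ when $a\in\supp(\mu)$, $g\in\Gamma$ and $g>0$. The matrix $ag^k\in\Gamma$ is positive; let $x_k=v(ag^k)\in\Lambda$. The vector $ag^kx_k/|g^kx_k|$ is a positive multiple of $x_k$, so it lies in $H$. It tends to $av(g)$ by \eqref{eq:PF}.
\end{proof}

\section{The support: proofs of the theorems}\label{sec:proofs}

\subsection{A ray in the support}

\begin{lemma}\label{lem:ray}
Suppose that $S$ is unbounded and that $lS\subset S$ for some matrix $l>0$ with $r(l)<1$. Then $\R_+v(l)\subset S$. Moreover,
\[
K:=\{x\in\R_+^d:\ \R_+x\subset S\}
\]
is a stable cone.
\end{lemma}

\begin{proof}
Since $l^k\to0$, we have $0\in S$. Since $\E[N]>1$, some realization has two nonzero terms $a,b$, and then $aS+bS\subset S$. By induction,
\begin{equation}\label{eq:comb}
bS+abS+\dots+a^{j-1}bS\subset S,\qquad j\ge1 .
\end{equation}
Choose $c>0$ with $l^2\ge cl$. Fix $s>0$, an integer $k\ge1$, and an integer $n\ge sk/c$.

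The matrices $l^ka^{i-1}bl$ are positive and $S$ is unbounded, so there is $z\in S$ with $|l^ka^{i-1}blz|>1/k$ for $1\le i\le n$. For each such $i$, the sequence $(|l^ka^{i-1}bl^mz|)_{m\ge1}$ starts above $1/k$ and tends to $0$, and each term is at least $c$ times the preceding one. Stopping at its first term not exceeding $1/k$, we get a vector
\[
x_i=l^ka^{i-1}bl^{m_i}z\qquad\text{with}\qquad c/k<|x_i|\le1/k .
\]
By \eqref{eq:comb}, the partial sums $x_1+\dots+x_j$ lie in $l^kS\subset S$. Their norms increase by steps of at most $1/k$, and the last one exceeds $nc/k\ge s$. So one of these sums, say $y_k$, satisfies $s\le|y_k|\le s+1/k$. Since $y_k\in l^k\R_+^d$, \eqref{eq:PF} gives $y_k\to sv(l)$ as $k\to\infty$. Hence $sv(l)\in S$.

Thus $K$ contains $v(l)$ and is a cone. It is closed because $S$ is. If $(a_i)$ is a realization and $z_i\in K$, then $t\sum_ia_iz_i=\sum_ia_i(tz_i)\in S$ for all $t\ge0$. So $K$ is stable.
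\end{proof}

\subsection{Stable cones contain the support}

Let $(A_{u1},A_{u2},\dots)$, $u\in\mathbb U$, be copies of $(A_1,A_2,\dots)$, and let $Z_u$, $u\in\mathbb U$, be copies of $Z$, all independent. Put $G_u=A_{u|1}\cdots A_{u||u|}$. Iterating \eqref{eq:fix} and the definition of $\mu$, we have
\begin{equation}\label{eq:iter}
Z\overset{\mathcal L}{=}\sum_{|u|=n}G_uZ_u,\qquad
\E\sum_{|u|=n}f(G_u)=\E[N]^n\,\E f(M_1\cdots M_n),
\end{equation}
for $n\ge1$ and measurable $f\ge0$ with $f(0)=0$.

\begin{lemma}\label{lem:min}
If $\E|Z|<\infty$, then every stable cone $C$ contains $S$.
\end{lemma}

The idea is to remove from $Z$ as large an element of $C$ as possible and to weigh the remainder. If the mean weight were not zero, the smoothing transform would strictly reduce it.

\begin{proof}
(1) We first define the weight. By Condition~\ref{c2} and \eqref{eq:iter}, there is a word $u_0$, of length $n\ge1$ say, with $\PP[G_{u_0}>0]>0$. All sums below are over $|u|=n$. The matrix $B=\E\sum G_u$ has entries in $(0,\infty]$, and $B\,\E Z=\E Z$. As $\E Z$ is finite and nonzero, it follows that $\E Z>0$, and then that $B$ is finite. Let $w>0$ satisfy $B^Tw=r(B)w$. Taking the scalar product with $\E Z$ gives $r(B)=1$, so $B^Tw=w$.

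For $p,x\in\R_+^d$, put
\[
\varphi(p,x)=\min\{\langle p,x-y\rangle:\ y\in C,\ y\le x\}.
\]
The minimum is over a compact set containing $0$, so $0\le\varphi(p,x)\le\langle p,x\rangle$. Passing to convergent subsequences of minimizers shows that $\varphi$ is lower semicontinuous, hence measurable.

(2) Let $X=\sum G_uZ_u$. We next show that, almost surely,
\begin{equation}\label{eq:sub}
\varphi(w,X)\le\sum\varphi(G_u^Tw,Z_u),\quad\text{with strict inequality if $G_{u_0}>0$ and $Z_{u_0}\notin C$.}
\end{equation}
Fix an outcome for which all $(A_{u1},A_{u2},\dots)$ are realizations. Let $y_u$ be a minimizer for $\varphi(G_u^Tw,Z_u)$, and let $y=\sum G_uy_u$. Then $y\le X$, and $y\in C$ by \eqref{eq:cover}. The sum in \eqref{eq:sub} equals $\langle w,X-y\rangle$, which proves the inequality.

If $G_{u_0}>0$ and $Z_{u_0}\notin C$, then $X-y\ge G_{u_0}(Z_{u_0}-y_{u_0})>0$. In this case $y$ is not a minimizer for $\varphi(w,X)$: we can replace it by $(1+\varepsilon)y$ if $y\ne0$, and by a small nonzero element of $C$ if $y=0$.

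(3) We finally take expectations. If $x\in\R_+^d$ is fixed and $y$ is a minimizer for $\varphi(w,x)$, then
\[
\E\sum\varphi(G_u^Tw,x)\le\E\sum\langle G_u^Tw,x-y\rangle=\langle B^Tw,x-y\rangle=\varphi(w,x).
\]
Integrating in $x$ against the law of $Z$, and using the independence of $G_u$ and $Z_u$, we get
\[
\E\sum\varphi(G_u^Tw,Z_u)\le\E\varphi(w,Z)=\E\varphi(w,X)<\infty .
\]
So \eqref{eq:sub} is almost surely an equality. Hence $\PP[G_{u_0}>0]\,\PP[Z\notin C]=0$, that is, $Z\in C$ a.s. Since $C$ is closed, $S\subset C$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:iid} and \ref{thm:gen}}

Under Condition~\ref{c3}, we have $l_1S\subset S$ and $l_2S\subset S$ by \eqref{eq:cover}. The set $S$ is unbounded, since $|l_2^kz|\to\infty$ for $z\in S\setminus\{0\}$. By Lemma~\ref{lem:ray} with $l=l_1$, the set $K\subset S$ is therefore a stable cone.

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
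Lemmas \ref{lem:H} and \ref{lem:min} give $S\subset H=H_d$.

Let $n\le\esssup(N)$. By Condition~\ref{c5}, any $a_1,\dots,a_n\in\supp(\mu)$ are the first $n$ terms of a realization. As $0\in K$, it follows that $a_1K+\dots+a_nK\subset K$. Now let $h_1,\dots,h_n\in\Gamma$ be positive, and let $a_i\in\supp(\mu)$ be the leftmost factor of $h_i$. By Lemma~\ref{lem:stable} and \eqref{eq:eig}, we have $v(h_i)\in K$, and so
\[
\R_+v(h_i)=h_i\big(\R_+v(h_i)\big)\subset h_iK\subset a_iK .
\]
Hence $\sum_{i=1}^n\R_+v(h_i)\subset K$. Since $K$ is closed, $H_n\subset K\subset S$. This proves $D\subset S$. If $\esssup(N)\ge d$, then $H_d\subset D$, and all the inclusions are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
(1) We may assume that $g_U>0$, since otherwise the sum in \eqref{eq:rays} is empty and $0\in S$. Then $v(g_U)\in K$, by \eqref{eq:cover} and \eqref{eq:eig}. Define
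\[
K_0=\R_+v(g_U),\qquad K_{n+1}=\sum_{u\in U}g_uK_n .
\]
These are convex cones, and they lie in $K$ by \eqref{eq:cover}. They increase with $n$, because $K_0=g_UK_0\subset K_1$. So the closure $K_\infty$ of their union is a convex cone contained in $S$. For $V\subset U$ we have $g_VK_n\subset K_{n+1}$, hence $g_VK_\infty\subset K_\infty$. By \eqref{eq:eig}, $K_\infty$ contains $v(g_V)$ whenever $g_V>0$, and \eqref{eq:rays} follows by convexity.

(2) Lemma~\ref{lem:min} with $C=K$ gives $S=K$, so $S$ is a stable cone. By the same lemma it is the smallest one, and Lemma~\ref{lem:H} gives $S\subset H=H_d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alpha}}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
The proof of \eqref{eq:rays} used only that $K$ is a stable cone, so it suffices to check the two hypotheses of Lemma~\ref{lem:ray}. By Condition~\ref{c4}, $m(s)<1$ for some $s\in(\alpha,1)\cap I_\mu$. By \eqref{eq:iter}, we can fix $n\ge1$ with
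\[
\theta:=\E\sum_{|u|=n}\|G_u\|^s<1 .
\]

(1) Subadditivity of $t\mapsto t^s$ gives $\E|Z|^s\le\theta\,\E|Z|^s$. As $\E|Z|^s>0$, this forces $\E|Z|^s=\infty$. So $S$ is unbounded.

(2) With positive probability $\sum_{|u|=n}\|G_u\|^s<1$, and then $\sum_{|u|=n}\|G_u\|<1$. Thus, for some family of realizations, $q=\sum_{|u|=n}g_u$ satisfies $\|q\|<1$. By \eqref{eq:cover}, $qS\subset S$, whence $0\in S$. Take $g\in\Gamma$ positive, and put $l=gq^j$ with $j\ge1$ so large that $\|l\|<1$. Then $r(l)<1$, and $lS\subset S$ by Lemma~\ref{lem:stable}. Finally $l>0$, because $q^j$ dominates an element of $\Gamma$ and so has no zero column.
\end{proof}

\end{document}
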